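\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\vtet}{{v_{\rm tet}}}

\title[A short proof of the volumish theorem]{A short proof of the volumish theorem for alternating virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Champanerkar and Kofman bounded the volume of an alternating link in a
thickened surface by two coefficients of its reduced Jones-Krushkal
polynomial.  We give a short proof, in which an Euler characteristic
count replaces the $4$--variable Krushkal polynomial and a spanning
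tree compares the two twist numbers involved.  We also find the
correction to their formula that is needed if essential separating
curves are allowed to meet the diagram in only two points.
\end{abstract}

\maketitle

\section{Introduction}

The ``volumish'' theorem of Dasbach and Lin \cite{DL} says that the
second and penultimate coefficients of the Jones polynomial of a
hyperbolic alternating knot determine its volume up to a bounded
factor.  The absolute values of these coefficients add up to the twist
number, which controls the volume by \cite{Lackenby, AST}.

For alternating links in a thickened surface $F\times I$, volume bounds
in terms of the twist number $t_F(D)$ of a diagram $D$ are due to Howie
and Purcell \cite{HP} and to Kalfagianni and Purcell \cite{KP}.
Champanerkar and Kofman \cite{CK} derived a volumish theorem from these
bounds by relating a \emph{homological twist number} $\tau_F(D)$ both
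to $t_F(D)$ and to the reduced Jones-Krushkal polynomial $J_K(t,z)$.
They compute several coefficients of the $4$--variable Krushkal
polynomial \cite{Krushkal}, specialize it to $J_K(t,z)$, determine
which monomials merge under the specialization, and then locate the
extremal terms using the span theorem of \cite{BK}.

Our proof needs none of these steps.  It rests on two observations.
(1) After setting $z=0$, an Euler characteristic count gives the lowest
degree of each term of the state sum, and the required coefficient can
be read off modulo $t^2$.  (2) The homological twists are the vertices
of a tree, in which the degree of a vertex bounds the number of twist
regions it contains, so $t_F(D)\leq 2\tau_F(D)-2$.  As in \cite{CK}, we
quote the invariance of $J_K(t,z)$ and the volume bounds in terms of
$t_F(D)$.  No result of \cite{CK} is used.

Let $F$ be a closed connected orientable surface of genus $g\geq 1$.  A
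diagram $D$ on $F$ is \emph{cellularly embedded} if its regions are
disks.  It is \emph{weakly prime} if every disk in $F$ whose boundary
meets $D$ in two points intersects $D$ in an arc without crossings.  A
cellularly embedded diagram is \emph{weakly generalized alternating}
(WGA) if it is alternating, checkerboard colorable and weakly prime,
and has representativity at least $4$.  With the definitions of
\cite[Section~2]{KP}, the last condition is vacuous in $F\times I$,
since it concerns boundaries of compressing disks of $F$.  We call $D$
\emph{strongly reduced} if its two Tait graphs have no loops.

Two crossings are \emph{parallel} in a Tait graph if their edges form a
separating simple closed curve on $F$.  The number $\tau_F(D)$ counts
crossings up to parallelism in either graph.  Let $h(D)$ be the number
of pairs of crossings that are parallel in both graphs.  Let $\vtet$
and $\voct$ be the volumes of the regular ideal tetrahedron and
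octahedron.  When $g\geq2$, volume refers to the hyperbolic structure
with totally geodesic boundary.

\begin{theorem}\label{Thm:Main}
Let $F$ have genus $g\geq 1$, and let $D$ be a cellularly embedded,
strongly reduced WGA diagram on $F$ of an oriented link
$K\subset F\times I$.  Write $J_K(t,0)=a_nt^n+\cdots+a_mt^m$, from
lowest degree to highest.
\begin{enumerate}
\item We have $\tau_F(D)-h(D)=|a_{n+1}|+|a_{m-1}|-2g$.  In particular,
  $\tau_F(D)-h(D)$ is an invariant of $K$.
\item If no essential separating simple closed curve meets $D$ in
  exactly two points, which is always the case when $g=1$, then
  $h(D)=0$.  For such diagrams,
  $$\tau_F(D)=|a_{n+1}|+|a_{m-1}|-2g$$
  is an invariant of $K$.
\item The complement $F\times I-K$ is hyperbolic, and
\begin{align*}
\frac{\voct}{2}\,\tau_F(D)&\leq\vol(F\times I-K)<10\vtet\,\tau_F(D) &&\text{if } g=1,\\
\frac{\voct}{2}\,(\tau_F(D)-3\chi(F))&\leq\vol(F\times I-K)<12\voct\,(\tau_F(D)-1) &&\text{if } g\geq2.
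\end{align*}
\end{enumerate}
\end{theorem}

The statement of \cite[Theorem~1.1]{CK} has no term $h(D)$, and its
last bound is $12\voct\,\tau_F(D)$.  The term $h(D)$ reflects two
readings of representativity.  In the proof of
\cite[Proposition~3.3]{CK}, an essential separating curve is regarded
as bounding a compressing disk.  On that reading, every WGA diagram
satisfies the condition in (2), so Theorem~\ref{Thm:Main} contains all
of \cite[Theorem~1.1]{CK}.  On the literal reading of \cite{KP}, the
formula without $h(D)$ is false, as Example~2 in
Section~\ref{Sec:Examples} shows, and (1) is its correct form.  The
volume bounds hold on either reading.  So does the invariance of
$\tau_F(D)$, although for diagrams outside (2) we obtain it only by
quoting the flyping theorem; see Remark~\ref{Rem:flype}.

\subsection*{Virtual links}
A cellularly embedded alternating diagram realizes the minimal genus of
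the virtual link it represents \cite{BK2}, and the minimal genus
representative is unique up to homeomorphism \cite{Kuperberg}.  Hence,
as explained in \cite{CK}, the invariants in Theorem~\ref{Thm:Main} are
also invariants of virtual links.

\subsection*{Related results}
For links in $S^3$, the expression of the sub-extremal coefficients as
cycle ranks goes back to Dasbach and Lin \cite{DL} and Stoimenow
\cite{Stoimenow}.  Besides \cite{CK}, the closest results on surfaces
are those of Bavier and Kalfagianni \cite{BavK}, who use only the
states with contractible circles, and of Will \cite{Will}, whose
coefficient formulas include Theorem~\ref{Thm:coeff} below.  Both work
directly with a state sum, changing one smoothing at a time and
examining the possible merges and splits.  We avoid these cases by
treating a state as the boundary of a ribbon subgraph.  That device is
due to \cite{CP, DFKLS}, and it was applied to the first two
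coefficients of classical links in \cite{KL}.

The use of Euler's formula in Lemma~\ref{Lem:count} follows
\cite{DL, CK}.  The inequality $t_F(D)\leq2\tau_F(D)$ is stated for
twist-reduced diagrams in \cite[Proposition~3.3]{CK}.  One homological
twist can contain more than two twist regions, so the inequality needs
a global argument.  To our knowledge, the spanning tree argument and
the term $h(D)$ are new.

\section{The homological twist number}\label{Sec:twist}

From now on, $D$ is a diagram as in Theorem~\ref{Thm:Main}, with $c$
crossings.  Chains and homology have $\Z/2$ coefficients.  The choice
of coefficients does not matter for our purposes, because a simple
closed curve on $F$ is null-homologous exactly when it separates.

The Tait graphs $G_A$ and $G_B$ have a vertex in each region of one
color and an edge through each crossing.  We label them so that the
circles of the all--$A$ state bound the regions containing the vertices
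of $G_A$.  They are dual cellularly embedded graphs, and they meet only
at the crossings of $D$, transversely.  We use the same letter for a
crossing and for its edge in either graph.  If $G_A$ and $G_B$ have
$v_A$ and $v_B$ vertices, then
\begin{equation}\label{Eqn:Euler}
v_A+v_B=c+2-2g.
\end{equation}

\begin{definition}\label{Def:twist}
Distinct crossings $e,f$ are \emph{$A$--parallel} if their edges in
$G_A$ form a separating simple closed curve.  As there are no loops,
this says that the chain $e+f$ bounds a union of faces of $G_A$.  Hence
the crossings fall into \emph{$A$--classes} of pairwise $A$--parallel
crossings.  Let $p_A$ be the number of $A$--classes, and let
$$\beta_A=p_A-v_A+1\geq0$$
be the cycle rank of the graph obtained from $G_A$ by keeping one edge
of each class.  Define $B$--classes, $p_B$ and $\beta_B$ in the same way.

A \emph{homological twist} is a class of the equivalence relation
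generated by $A$-- and $B$--parallelism, and $\tau_F(D)$ is the number
of homological twists.  A \emph{double pair} is a pair of crossings
that are both $A$--parallel and $B$--parallel, and $h(D)$ is the number
of double pairs.
\end{definition}

\begin{lemma}\label{Lem:count}
Every homological twist is an $A$--class or a $B$--class, and
$$\tau_F(D)-h(D)=\beta_A+\beta_B-2g.$$
If $h(D)>0$, then some essential separating simple closed curve meets
$D$ in exactly two points.
\end{lemma}

\begin{proof}
Suppose $e$ is $A$--parallel to $f$ and $B$--parallel to $f'$.  The two
separating curves cross at $e$, so they must cross again, and therefore
$f=f'$.  It follows that a homological twist $C$ is either a double
pair, or a single class for one Tait graph that splits into singletons
for the other.  It contributes $2=|C|$ to $p_A+p_B$ in the first case,
and $|C|+1$ in the second.  Thus $p_A+p_B=c+\tau_F(D)-h(D)$, and the
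formula follows from \eqref{Eqn:Euler}.

The two curves of a double pair $\{e,f\}$ cut $F$ into four
subsurfaces, each bounded by one arc of each curve.  Pushed slightly
inward, each of the four boundary circles meets $D$ in two points and
has $e$ and $f$ on its outer side.  If such a circle bounds a disk,
then by weak primeness the disk is its inner side.  This cannot happen
for all four circles, since it would give $\chi(F)=2-4+4=2$.
\end{proof}

A \emph{twist region} of $D$ is a maximal string of bigons, or a
crossing that meets no bigon, and $t_F(D)$ is the number of twist
regions.  By weak primeness, no two bigons share an edge, so the twist
regions partition the crossings.  The only property we need of a
\emph{twist-reduced} diagram \cite[Definition~2.5]{KP} is that two
crossings whose edges in a Tait graph bound a disk lie in the same
twist region.

\begin{proposition}\label{Prop:twist}
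We have $\tau_F(D)\leq t_F(D)\leq 2\tau_F(D)-2$.  If $g=1$ and $D$ is
twist-reduced, then $t_F(D)=\tau_F(D)$.
\end{proposition}

\begin{proof}
The two crossings of a bigon are parallel, so each twist region lies in
a homological twist, and $\tau_F(D)\leq t_F(D)$.  On the torus every
separating curve bounds a disk, which gives the last statement.

Let $C$ be a homological twist.  By Lemma~\ref{Lem:count} and symmetry,
we may take it to be an $A$--class $\{e_1,\ldots,e_k\}$, listed in
cyclic order around a common endpoint.  Call the components of
$F-(e_1\cup\cdots\cup e_k)$ the \emph{pieces} of $C$.  If $k=1$, there
is one piece.  If $k\geq2$, the separating curve $e_i\cup e_{i+1}$ has
all the other edges of $C$ on one side, so there are $k$ pieces $P_i$,
with $\partial P_i=e_i+e_{i+1}$ (indices modulo $k$).  Let $q(C)$ be
the number of pieces that contain a crossing.  Since $G_A$ carries
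$H_1(F)\neq0$ and every cycle in $C$ is null-homologous, some crossing
lies outside $C$.  So $q(C)\geq1$.  We make two claims, both trivial if
$k=1$.

(a) \emph{$C$ contains at most $q(C)$ twist regions.}  A piece $P_i$
with no crossing is a two-sided face of $G_A$, so $e_i$ and $e_{i+1}$
are joined by a bigon of $D$.  Thus the cyclic sequence
$e_1,\ldots,e_k$ passes from one twist region to another at most $q(C)$
times.

(b) \emph{Every other homological twist lies in a single piece of $C$.}
Let $x,y\notin C$ be parallel, with $x\in P_i$.  If they are
$B$--parallel, their curve in $G_B$ misses $\partial P_i$, so
$y\in P_i$.  If they are $A$--parallel, write $x+y=\partial P$ for a
union of faces $P$, and suppose $y\notin P_i$.  The boundary of the
union of the faces common to $P$ and $P_i$ contains $x$, and otherwise
can contain only $e_i$ and $e_{i+1}$.  Since $e_i+e_{i+1}$ is a cycle
and $x$ is not, this boundary is $x+e_i$ or $x+e_{i+1}$.  Then
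$x\in C$, a contradiction.

Now let $\Gamma$ be the graph whose vertices are the homological
twists, two being adjacent when an edge of $D$ joins them.  Since $D$
is connected, $\Gamma$ has a spanning tree $T$.  The diagram can pass
between pieces of $C$ only through a crossing of $C$, so by (b),
$\Gamma-C$ has at least $q(C)$ components.  Each of them is joined to
$C$ by an edge of $T$.  Hence, by (a),
$$t_F(D)\leq\sum_C q(C)\leq\sum_C\deg_T(C)=2\tau_F(D)-2.\qedhere$$
\end{proof}

The volume bounds of \cite{KP} require a twist-reduced diagram.  Flypes
take cellularly embedded WGA diagrams to cellularly embedded WGA
diagrams of the same link, and any such diagram can be made
twist-reduced by flypes; see \cite[Section~6]{HP} and
\cite[Section~2]{KP}.  It remains to check the following.

\begin{lemma}\label{Lem:flype}
A flype keeps $D$ strongly reduced and does not change $\tau_F(D)$.
\end{lemma}

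\begin{proof}
A flype turns over a tangle and moves a crossing $x$ past it, inside a
disk $\Delta\subset F$.  The part of each Tait graph in $\Delta$ is a
network with two terminals.  In one graph, $x$ is joined in parallel to
the network of the tangle, and the flype exchanges the terminals of the
latter.  In the other, they are joined in series, and the flype
exchanges their order.  Neither move changes which sets of edges form a
cycle in $\Delta$, or a path between the terminals.  So each Tait graph
has the same cycles as before, as sets of crossings.  Their homology
classes are also the same, since nothing moves outside $\Delta$.  In
particular, no loop appears and parallelism is unchanged.
\end{proof}

\section{The Jones-Krushkal polynomial}\label{Sec:JK}

For a state $s$ of $D$, let $a(s)$ and $b(s)$ count its $A$-- and
$B$--smoothings.  Let $|s|$ be the number of its circles, and let
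$r(s)$ be the dimension of their span in $H_1(F)$.  Let $w$ be the
writhe of $D$.

\begin{definition}[\cite{BK, Krushkal}]
The \emph{reduced Jones-Krushkal polynomial} of $K$ is
$$J_K(t,z)=(-1)^wt^{3w/4}\sum_s t^{(b(s)-a(s))/4}\,(-t^{-1/2}-t^{1/2})^{|s|-r(s)-1}\,z^{r(s)}.$$
\end{definition}

By \cite{BK}, $J_K(t,z)$ is an invariant of the oriented link $K$ in
$F\times I$.  Setting $z=0$ keeps the states with $r(s)=0$.

\begin{theorem}\label{Thm:coeff}
If $J_K(t,0)=a_nt^n+\cdots+a_mt^m$, from lowest degree to highest, then
$|a_n|=|a_m|=1$, $|a_{n+1}|=\beta_A$ and $|a_{m-1}|=\beta_B$.
\end{theorem}

\begin{proof}
Let $S$ be the set of crossings at which a state $s$ has a
$B$--smoothing.  Then $s$ bounds a regular neighborhood $N_S$ of the
spanning subgraph of $G_A$ with edge set $S$.  Suppose $N_S$ has
$\kappa(S)$ components and total genus $g(S)$, and put
$$d(S)=v_A-\kappa(S)+g(S).$$
From $v_A-|S|=\chi(N_S)=2\kappa(S)-2g(S)-|s|$ we get
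$|s|=v_A+|S|-2d(S)$.  Since $b(s)-a(s)=2|S|-c$, it follows that
\begin{equation}\label{Eqn:sum}
J_K(t,0)=(-1)^{w+v_A-1}\,t^{(3w-c-2v_A+2)/4}\sum_{S\,:\,r(s)=0}(-1)^{|S|}\,t^{d(S)}(1+t)^{|s|-1}.
\end{equation}

We compute the sum modulo $t^2$.  The empty set contributes
$(1+t)^{v_A-1}$.  If $S\neq\varnothing$, then $d(S)\geq1$ because $G_A$
has no loops.  Equality holds exactly when all edges of $S$ join the
same two vertices and $N_S$ is planar.  Now $N_S$ is planar with
$r(s)=0$ if and only if $H_1(N_S)\to H_1(F)$ is zero.  Indeed, the
homology of a planar surface is generated by its boundary circles,
while a surface of positive genus contains two curves that cross once.
So the sets with $d(S)=1$ and $r(s)=0$ are exactly the non-empty
subsets of the $A$--classes.  The signs $(-1)^{|S|}$ of the non-empty
subsets of one class add up to $-1$.  Therefore the sum in
\eqref{Eqn:sum} is
$$1+(v_A-1)\,t-p_A\,t+O(t^2)=1-\beta_A\,t+O(t^2).$$
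Exchanging $A$ with $B$, and $t$ with $t^{-1}$, gives the other end of
$J_K(t,0)$.
\end{proof}

The geometric input is the following theorem of Kalfagianni and
Purcell, whose lower bounds come from \cite{HP}.

\begin{theorem}[{\cite[Theorem~1.4]{KP}}]\label{Thm:KP}
If $K\subset F\times I$ has a cellularly embedded, twist-reduced WGA
diagram $D$ on $F$, then $F\times I-K$ is hyperbolic, and
\begin{align*}
\frac{\voct}{2}\,t_F(D)&\leq\vol(F\times I-K)<10\vtet\,t_F(D) &&\text{if } g=1,\\
\frac{\voct}{2}\,(t_F(D)-3\chi(F))&\leq\vol(F\times I-K)<6\voct\,t_F(D) &&\text{if } g\geq2.
\end{align*}
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{Thm:Main}}]
Parts (1) and (2) follow from Lemma~\ref{Lem:count},
Theorem~\ref{Thm:coeff} and the invariance of $J_K(t,z)$.  For (3), we
may assume by Lemma~\ref{Lem:flype} that $D$ is twist-reduced.  Now
substitute Proposition~\ref{Prop:twist} into Theorem~\ref{Thm:KP}.
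\end{proof}

\begin{remark}\label{Rem:flype}
Kindred \cite{Kindred} proved that any two cellularly embedded, weakly
prime alternating diagrams on $F$ of the same link in $F\times I$ are
related by flypes.  With Lemma~\ref{Lem:flype}, this shows that
$\tau_F(D)$ is an invariant of $K$ even without the condition in
Theorem~\ref{Thm:Main}(2).  We use his theorem nowhere else.
\end{remark}

\section{Examples}\label{Sec:Examples}

The first example checks \eqref{Eqn:sum} against a known computation.
The second shows that the term $h(D)$ is necessary.

\subsection*{Example 1}
For the $2\times2$ square weave on the torus, each Tait graph has two
vertices and four edges, no two of them parallel.  So $\tau_F(D)=4$ and
$\beta_A=\beta_B=3$.  In \eqref{Eqn:sum}, the sets with $|S|=2$ have
$r(s)=1$ and do not appear.  Those with $|S|=0,1,3,4$ contribute
$$(1+t)-4t-4t^2+t^2(1+t)=1-3t-3t^2+t^3.$$
With $w=-4$, this gives
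$J_K(t,0)=-t^{-9/2}+3t^{-7/2}+3t^{-5/2}-t^{-3/2}$, in agreement with
\cite[Example~1]{CK}.

\subsection*{Example 2}
Take two copies of the $4\times4$ square grid on the torus.  From each
torus, remove a small disk centered at the midpoint of an edge.
Connect the two tori by a tube, and join the loose ends by two disjoint
arcs running along the tube.  Then add $j\geq1$ disjoint circles around
the tube, each crossing each arc once.  The resulting $4$--valent graph
on the genus $2$ surface has disk regions and is checkerboard
colorable.  Let $D_j$ be an alternating diagram with this projection.

The only pairs of regions that share more than one edge are the $j+1$
pairs that face each other across the two arcs.  Hence a simple closed
curve that meets $D_j$ in just two points, on distinct edges, goes
around the tube and is essential.  So $D_j$ is weakly prime, and it is
WGA in the sense of \cite{KP}.

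A Tait graph of the grid has $8$ vertices and $16$ edges, with no loops
or multiple edges.  Each Tait graph of $D_j$ consists of two such
graphs joined by a chain of $j$ double edges, one for each added
circle.  Thus $D_j$ is strongly reduced.  Each double edge goes around
the tube, so the two crossings on each added circle form a double pair.
We obtain
$$h(D_j)=j,\qquad \tau_F(D_j)=32+j,\qquad \beta_A=\beta_B=18.$$
By Theorem~\ref{Thm:coeff}, $|a_{n+1}|+|a_{m-1}|-2g=32\neq\tau_F(D_j)$.
Moreover, by Theorem~\ref{Thm:Main}(3), the volumes of these links tend
to infinity with $j$.  So if essential separating curves may meet the
diagram in two points, then no function of $g$, $a_{n+1}$ and $a_{m-1}$
bounds the volume from above.

\end{document}
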